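\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\nak}{{\cal M}(r,c)}
\newcommand{\cmc}{{\cal M}_{\cpx}(r,c)}
\newcommand{\creg}{{\cal M}^{\rm reg}_{\cpx}(r,c)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Complex ADHM equations: \\ irreducibility, singular points \\ and the evaluation map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
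Let $\cmc$ be the moduli space of $\cpx$-stable solutions of the complex
ADHM equations, that is, of framed instanton sheaves of rank $r\geq2$ and
charge $c$ on $\p^3$. We prove that it is an irreducible, rational, local
complete intersection of dimension $4rc$ for $c<r$, and that it is reducible
and of larger dimension for $c\geq(1+\sqrt3/2)r$. It is smooth if and only if
$c\leq2$; for $r\geq4$ the same is true of its locally-free part. We also show
that every framed torsion-free sheaf of rank at least $2$ on a plane extends
to an instanton sheaf on $\p^3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Frenkel and Jardim \cite{FJ} identified framed admissible torsion-free sheaves
on $\p^3$, also called framed instanton sheaves, with the $\cpx$-stable
solutions of Donaldson's complex ADHM equations \cite{D}. The first main
theorem of their preprint asserts that the moduli space $\cmc$ is a smooth
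manifold of dimension $4rc$, non-empty for $r\geq2$. They also expected it to
be connected, and asked about the surjectivity of the evaluation map
$\varepsilon_p$ to the moduli space $\nak$ of framed torsion-free sheaves on a
plane.

The assertion does not hold in this generality. Hauzer and Langer
\cite[Section 6.3]{HL} found a sheaf with $(r,c)=(4,3)$ which is either a
singular point or lies on a component of unexpected dimension. In rank $2$,
Jardim, Maican and Tikhomirov \cite{JMT} described the components of the
unframed moduli space for $c\leq4$, among them those formed by sheaves singular
along plane curves. For the open subset $\creg$ of locally-free sheaves, Jardim
and Verbitsky \cite{JV} stated that smoothness and the dimension $4rc$ hold in
all ranks and charges.

In this paper we take the three parts of the assertion in turn, namely the
dimension, the smoothness and the existence of solutions, and devote one
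section to each.

In Section 1 we prove the dimension formula and the connectedness conjecture,
in the stronger form of irreducibility, for all $c<r$ (Theorem \ref{main1}). In
this range every framed instanton sheaf is therefore a limit of instanton
bundles. In particular ${\cal M}_{\cpx}(4,3)$ is irreducible of dimension $48$,
and the example of Hauzer and Langer is a singular point. The method is to
replace the equations by their transposes, as in Crawley-Boevey's work on
moment maps \cite{CB}, and to sort the resulting multipliers by the rank of an
associated matrix. Obstruction classes were sorted by a similar rank in
\cite{CTT,KO}, for bundles of rank $2$ and charge at most $5$.

In Section 2 we determine the exact range of smoothness: $\cmc$ is smooth if
and only if $c\leq2$, and so is $\creg$ for each $r\geq4$ (Theorem
\ref{main2}). The singular points are explicit, and for $r\geq4$ they
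contradict the statement of \cite{JV}. We then show that irreducibility and the
dimension formula both fail for $c\geq(1+\sqrt3/2)r$. Thus the largest charge up
to which the formula holds grows linearly with the rank. We do not determine
the constant, which lies between $1$ and $1+\sqrt3/2<1.87$, and we do not decide
the smoothness of $\creg$ in ranks $2$ and $3$.

In Section 3 we strengthen non-emptiness by answering the question of
\cite{FJ}: the map $\varepsilon_p$ is surjective for all $r\geq2$ and $c\geq1$
(Theorem \ref{main3}). That its image contains the locally-free sheaves is due
to Donaldson \cite{D}. Two appendices contain the linear algebra used in
Sections 1 and 3.

\section{Complex ADHM equations}\label{s1}

We first fix the notation, and then reduce the dimension of the moduli space to
an estimate on triples of matrices.

\subsection{Data and moduli spaces}

Let $V$ and $W$ be complex vector spaces of dimensions $c\geq1$ and $r\geq2$,
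and let $\g={\rm End}(V)$. Denote by $S_k$ the space of forms of degree $k$ in
$z,w$. A {\em complex ADHM datum} $\vec B=(B_1,B_2,i,j)$ consists of
$$ B_1,B_2\in\g\otimes S_1,\qquad i\in\Hom(W,V)\otimes S_1,\qquad
j\in\Hom(V,W)\otimes S_1 . $$
We write a matrix of linear forms as $m=zm_z+wm_w$, and its value at
$p\in\p^1$, defined up to a scalar, as $m(p)$. The complex ADHM equations are
\begin{equation}\label{adhm}
\tilde\mu(\vec B):=[B_1,B_2]+ij=0\quad\text{in }\g\otimes S_2 .
\end{equation}
They define a scheme $\cZ$ by $3c^2$ equations in an affine space of dimension
$4c^2+4rc$. Every component of $\cZ$ thus has dimension at least $c^2+4rc$.

\begin{definition}
A solution is $\cpx$-{\em stable} if, for every $p\in\p^1$, no proper subspace
of $V$ contains $\im i(p)$ and is invariant under $B_1(p)$ and $B_2(p)$. It is
$\cpx$-{\em regular} if in addition the transposed solution
$(B_2^t,B_1^t,j^t,i^t)$ is $\cpx$-stable.
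\end{definition}

The operators $B_k(p)^t$ commute on the annihilator of such a subspace. Hence a
solution fails to be $\cpx$-stable exactly when there are $p\in\p^1$ and a
nonzero $\theta\in V^*$ with
\begin{equation}\label{unstable}
\theta B_1(p)\in\cpx\theta,\qquad \theta B_2(p)\in\cpx\theta,\qquad
\theta\, i(p)=0 .
\end{equation}

The $\cpx$-stable solutions form an open subscheme $\cZ^{\rm st}$ on which
$GL(V)$ acts freely. They are stable in the sense of geometric invariant theory
\cite{K,HL}, so $\cZ^{\rm st}$ is a principal $GL(V)$-bundle over a
quasi-projective scheme $\cmc$. The $\cpx$-regular solutions form the open
subscheme $\creg$. Both are non-empty \cite{FJ}.

\subsection{Multipliers}

A {\em multiplier} is a linear map $X:S_2\to\g$. Multipliers form the dual of
$\g\otimes S_2$ under $\langle X,\gamma\otimes q\rangle=\tr X(q)\gamma$. For a
matrix $m$ of linear forms of suitable size, define linear maps $Xm$ and $mX$ on
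$S_1$ by
$$ (Xm)(\ell)=X(\ell z)m_z+X(\ell w)m_w,\qquad
(mX)(\ell)=m_zX(\ell z)+m_wX(\ell w). $$
For fixed $a=(B_1,i)$, equation (\ref{adhm}) is linear; let $\Phi_a$ be the
linear map $(B_2,j)\mapsto[B_1,B_2]+ij$. By cyclicity of the trace, $X$
annihilates the image of $\Phi_a$ if and only if
\begin{equation}\label{half}
XB_1=B_1X,\qquad Xi=0 .
\end{equation}
In the same way, $X$ annihilates the image of the derivative
$D_{\vec B}\tilde\mu$ if and only if
\begin{equation}\label{full}
XB_1=B_1X,\qquad XB_2=B_2X,\qquad Xi=0,\qquad jX=0 .
\end{equation}

We attach two numbers to $X$. The first, $\rho(X)$, is the rank of the map
$$ \hat X:V\otimes S_1\to\Hom(S_1,V),\qquad
\hat X(v\otimes\ell)(\ell')=X(\ell\ell')v . $$
The second, $k(X)$, is the rank of the map $B\mapsto XB-BX$ on $\g\otimes S_1$.
For $1\leq\rho\leq2c$ set
$$ \psi(\rho)=\max_k\ \big(\dim\{X:\ \rho(X)=\rho,\ k(X)=k\}-k\big). $$

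\begin{proposition}\label{dual}
Let $\cal U$ be the open set of pairs $a$ for which $\Phi_a$ is surjective. The
part of $\cZ$ lying over the complement of $\cal U$ has dimension at most
$$ c^2+4rc+\max_{\rho\geq1}\,(\psi(\rho)-r\rho). $$
\end{proposition}

\begin{proof}
If the cokernel of $\Phi_a$ has dimension $h\geq1$, its kernel has dimension
$2rc-c^2+h$. So the dimension in question is $2rc-c^2$ plus the dimension of
the set of pairs $(a,X)$ satisfying (\ref{half}) with $X\neq0$.

Now fix $X$. Then $B_1$ varies in a space of dimension $2c^2-k(X)$. The
equation $Xi=0$ says that each of the $r$ columns of $i$ lies in $\ker\hat X$,
so $i$ varies in a space of dimension $r(2c-\rho(X))$. The set of pairs
therefore has dimension at most $2c^2+2rc+\max_\rho(\psi(\rho)-r\rho)$.
\end{proof}

\subsection{Two estimates}

The first estimate will be used when $\rho$ is large.

\begin{proposition}\label{cap}
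$\psi(\rho)\leq c^2+2c$ for all $\rho$.
\end{proposition}

\begin{proof}
The variety of commuting pairs in $\g$ has dimension $c^2+c$ \cite{MT,G}. If
$[B_1,B_2]=0$, then the coefficients of $z$ commute, and so do those of $w$.
Such pairs $(B_1,B_2)$ thus form a set of dimension at most $2c^2+2c$. For each
$B_1$, the cokernel of $[B_1,\cdot\,]:\g\otimes S_1\to\g\otimes S_2$ has
dimension $c^2$ more than the kernel. Hence the set of pairs $(B_1,X)$ with
$XB_1=B_1X$ has dimension at most $3c^2+2c$. Its fibre over $X$ has dimension
$2c^2-k(X)$, and the claim follows.
\end{proof}

For small $\rho$ we factor the multiplier. Given $X\neq0$, put
$$ P_0=V\Big/\bigcap_q\ker X(q),\qquad P_1=\im\hat X,\qquad
P_2=\sum_q\im X(q), $$
of dimensions $u,\rho,v$. Let $\pi:V\to P_0$ be the projection and
$\iota:P_2\to V$ the inclusion. For $\ell\in S_1$, the map
$\hat X(\,\cdot\otimes\ell)$ induces $\xi_\ell:P_0\to P_1$, and evaluation at
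$\ell$ gives $\eta_\ell:P_1\to P_2$. Then
$X(\ell\ell')=\iota\,\eta_{\ell'}\xi_\ell\,\pi$, and
\begin{equation}\label{module}
\begin{gathered}
\eta_z\xi_w=\eta_w\xi_z,\qquad
\ker\xi_z\cap\ker\xi_w=0,\qquad \ker\eta_z\cap\ker\eta_w=0,\\
\im\xi_z+\im\xi_w=P_1,\qquad \im\eta_z+\im\eta_w=P_2 .
\end{gathered}
\end{equation}
In particular there is a complex $P_0\to P_1\oplus P_1\to P_2$ whose first map
is injective and whose second map is surjective. Hence
$$ \delta:=2\rho-u-v\geq0 . $$
Let $e$ be the dimension of the space of pairs $f:P_0\to P_1$, $f':P_1\to P_2$
such that $\eta_\ell f=f'\xi_\ell$ for all $\ell$.

\begin{proposition}\label{rank}
$k(X)\geq2c\rho-2e$.
\end{proposition}

\begin{proof}
The space $N=\Hom(V,P_1)\oplus\Hom(P_1,V)$ has dimension $2c\rho$. Define
$L:N\to\Hom(S_1,\g)$ and $L':\g\otimes S_1\to N$ by
$$ L(f,f')(\ell)=\iota\eta_\ell f-f'\xi_\ell\pi,\qquad
L'(B)=\Big(\sum_{\ell=z,w}\xi_\ell\pi B_\ell,\
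\sum_{\ell=z,w}B_\ell\,\iota\eta_\ell\Big). $$
Then $LL'(B)=XB-BX$. If $L(f,f')=0$, then by (\ref{module}) the map $f$ factors
through $P_0$ and $f'$ takes values in $P_2$. So $\dim\ker L=e$.

Writing $L'(B)=(g,g')$, we have
$$ \sum_{\ell=z,w}\tr\big(L(f,f')(\ell)B_\ell\big)=\tr(fg')-\tr(f'g). $$
Thus $L'$ is the transpose of $L$ for a nondegenerate pairing on $N$, and has
rank $2c\rho-e$. Composing with $L$ lowers the rank by at most $e$.
\end{proof}

\begin{proposition}\label{small}
If $\rho\leq c$, then $\psi(\rho)\leq\rho^2+\rho$. The inequality is strict for
$\rho=c\geq2$.
\end{proposition}

\begin{proof}
Write $e=\rho(u+v)-2uv+\epsilon$, where $\epsilon$ is the corank of the $2uv$
linear equations on $(f,f')$. Divide the multipliers into finitely many
constructible sets $\cS$, on each of which $u,\rho,v,\epsilon,k$ and the
Kronecker type of the pencil $\xi$ are constant (see Appendix \ref{apA}). Let
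$\gamma$ be the codimension of this type in $\Hom(P_0,P_1)^2$, and let
$n\leq\rho$ be its number of distinct eigenvalues.

For given $\xi$, the map $\eta$ is a homomorphism to $P_2$ from the cokernel of
$P_0\to P_1\oplus P_1$, so it depends on $v(2\rho-u)$ parameters. The group
$GL(P_0)\times GL(P_1)\times GL(P_2)$ acts freely on the quadruples
$(\pi,\xi,\eta,\iota)$ and does not change $X$. Therefore
$$ \dim\cS\leq c(u+v)+(2u\rho-\gamma)+v(2\rho-u)-u^2-\rho^2-v^2 . $$
Together with Proposition \ref{rank}, this gives
$$ \dim\cS-k\leq4\rho(u+v)-5uv-u^2-v^2-\rho^2-c\delta+(2\epsilon-\gamma). $$
Proposition \ref{pencil} in Appendix \ref{apA} states that
\begin{equation}\label{key}
2\epsilon-\gamma\leq(2u-\rho)(2v-\rho)+n .
\end{equation}
Substituting, and using $u+v=2\rho-\delta$ and $uv\leq(\rho-\delta/2)^2$, we get
$$ \dim\cS-k\leq uv+(u+v-c)\delta+n
\leq\rho^2-(c-\rho)\delta-\tfrac34\delta^2+n . $$
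This proves the first claim.

For $\rho=c$, equality would require $\delta=0$, $n=c$ and equality in
(\ref{key}). Then $u=v=c$, and $\xi$ is a regular pencil with $c$ distinct
eigenvalues. By the last part of Proposition \ref{pencil}, $\epsilon\leq c$. So
the left side of (\ref{key}) is at most $2c$, while the right side is $c^2+c$.
These differ for $c\geq2$.
\end{proof}

\subsection{Irreducibility}

Combining the two estimates, we obtain our first main result.

\begin{theorem}\label{main1}
If $c<r$, then $\cmc$ is a reduced and irreducible local complete intersection
of dimension $4rc$, and it is rational. If $c\leq r-2$, it is moreover normal,
and its singular locus has codimension at least $r-2$.
\end{theorem}

\begin{proof}
Over $\cal U$, the scheme $\cZ$ is a vector bundle of rank $2rc-c^2$. This part
is smooth and, if non-empty, irreducible of dimension $c^2+4rc$.

If $c=1$, then $\cpx$-stability means that the entries of $i$ span $S_1$. So
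$\cZ^{\rm st}$ lies over $\cal U$, and $\cmc$ is smooth and irreducible of
dimension $4r$.

Let $2\leq c<r$. For $\rho\leq c$ we have $\psi(\rho)<(c+1)\rho\leq r\rho$ by
Proposition \ref{small}. For $\rho>c$ we have
$\psi(\rho)\leq c^2+2c<(c+1)^2\leq r\rho$ by Proposition \ref{cap}. By
Proposition \ref{dual}, the part of $\cZ$ not lying over $\cal U$ has dimension
less than $c^2+4rc$, and so contains no component. Hence $\cZ$ is an
irreducible complete intersection of dimension $c^2+4rc$. It is generically
smooth and Cohen--Macaulay, hence reduced. These properties pass to
$\cZ^{\rm st}$ and to its quotient.

For rationality, restrict to the open set where the first $c$ columns of $i_z$
are independent. Each orbit has exactly one point at which they form the
identity matrix. So $\cmc$ is birational to a vector bundle over an open subset
of an affine space.

Finally, let $2\leq c\leq r-2$. For $\rho\leq c$ we have
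$r\rho-\psi(\rho)\geq\rho(r-1-\rho)\geq r-2$. For $\rho>c$ we have
$r\rho-\psi(\rho)\geq r(c+1)-c^2-2c\geq r$. So the singular locus has
codimension at least $r-2\geq2$, and normality follows from Serre's criterion.
\end{proof}

\begin{corollary}
For $c<r$, the space $\creg$ is irreducible of dimension $4rc$ and is dense in
$\cmc$. For $c\geq r$, one has $\dim\cmc\leq c^2+3rc+2c$.
\end{corollary}

\begin{proof}
The first claim holds because $\creg$ is open and non-empty. For $c\geq r$,
Propositions \ref{cap} and \ref{small} give $\psi(\rho)-r\rho\leq c^2+2c-rc$ for
all $\rho$, and Proposition \ref{dual} applies.
\end{proof}

\section{Singular points and further components}\label{s2}

The argument for smoothness in \cite{FJ} rests on the surjectivity of
$D_{\vec B}\tilde\mu$ at $\cpx$-stable points. We now find the charges for which
this surjectivity holds.

\subsection{Solutions for $c\leq2$}

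\begin{proposition}\label{two}
If $c\leq2$, then $D_{\vec B}\tilde\mu$ is surjective at every $\cpx$-stable
solution.
\end{proposition}

\begin{proof}
Suppose that $X\neq0$ satisfies (\ref{full}), and choose $\phi\in V^*$ with
$\phi X\neq0$. Extend $X$ to matrices of quadratic forms by
$X[\gamma\otimes q]=X(q)\gamma$. Let $\Lambda=\cpx^4$, with its basis sent to
the elements $z\cdot{\bf 1}$, $w\cdot{\bf 1}$, $B_1$, $B_2$ of $\g\otimes S_1$.
We denote elements of $\Lambda$ by their images, and set
$$ \Xi(L,L')=\phi\,X[LL']\in V^*,\qquad L,L'\in\Lambda . $$
This bilinear map is nonzero. It is symmetric, because
$X\big[[B_1,B_2]\big]=-X[ij]=0$.

For fixed $L$, the map $\tau=\Xi(L,\cdot\,):\Lambda\to V^*$ satisfies
\begin{equation}\label{tau}
\tau(B_k)=\tau(z)(B_k)_z+\tau(w)(B_k)_w,\qquad \tau(z)i_z+\tau(w)i_w=0 .
\end{equation}
The first identity follows from the definition. The second says that
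$\phi X[Li]=0$. For $L=z,w$ it follows from $Xi=0$. For $L=B_k$ it follows from
$XB_k=B_kX$, which gives $X[B_ki]=(B_k)_z(Xi)(z)+(B_k)_w(Xi)(w)$.

We can choose $L$ so that $\tau$ has rank one. For $c=1$ this is clear. For
$c=2$, regard $\Xi$ as a pair of symmetric forms. On the quotient of $\Lambda$
by their common kernel, some nontrivial linear combination of them is
degenerate. Take $L$ to represent a nonzero vector in its kernel.

Write $\tau=\lambda\otimes\theta$ with $\lambda\in\Lambda^*$ and $\theta\in V^*$
nonzero. By (\ref{tau}), $\lambda(z)$ and $\lambda(w)$ are not both zero. Then
(\ref{tau}) says that (\ref{unstable}) holds at $p=[\lambda(z):\lambda(w)]$,
which contradicts $\cpx$-stability.
\end{proof}

\subsection{Diagonal solutions}

Write $W=W_1\oplus W_2$ with $\dim W_1=2$. Let $\cal D$ be the linear space of
data such that
$$ B_1=\diag(\ell_1,\dots,\ell_c),\qquad B_2=\diag(m_1,\dots,m_c),\qquad
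i|_{W_2}=0,\qquad \im j\subset W_2 . $$
All of them solve (\ref{adhm}). Denote by $I$ the $c\times2$ matrix $i|_{W_1}$.

\begin{proposition}\label{diag}
A general point of $\cal D$ is $\cpx$-stable, and $D\tilde\mu$ is surjective
there. If $c\geq3$, then $\cal D$ also contains a $\cpx$-stable point at which
$D\tilde\mu$ is not surjective. For $r\geq4$, both points can be taken
$\cpx$-regular.
\end{proposition}

\begin{proof}
At a general point, $\ell_a-\ell_b$ and $m_a-m_b$ span $S_1$ for all $a\neq b$,
and so do the two entries of each row of $I$. Then (\ref{unstable}) has no
nonzero solution. If $X$ satisfies (\ref{full}), its entry $X_{ab}$ with
$a\neq b$ vanishes on $S_1(\ell_a-\ell_b)+S_1(m_a-m_b)=S_2$. So $X$ is diagonal,
and $Xi=0$ gives $X=0$.

For the special point, take
$$ (\ell_1,\ell_2,\ell_3)=(0,z,w),\qquad m_1=m_2=m_3=0, $$
with the remaining $\ell_a,m_a$ and the matrix $I$ general. Take $j=0$ if
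$r\leq3$. If $r\geq4$, take $j$ to be the transpose $I^t$, with values in a
two-dimensional subspace of $W_2$.

The joint eigenspaces of $B_1(p),B_2(p)$ are lines, except at the three zeros
$p_{ab}$ of $\ell_a-\ell_b$, $1\leq a<b\leq3$. At $p_{ab}$ one eigenspace is the
coordinate plane with indices $a,b$, and the rows $a,b$ of $I(p_{ab})$ are
independent. So the solution is $\cpx$-stable. For $r\geq4$ it is
$\cpx$-regular by transposition, and hence so is the general point.

Consider the symmetric multipliers supported in the upper left $3\times3$ block
for which $X_{ab}=X_{ba}$ is a multiple of evaluation at $p_{ab}$ when $a<b$.
The three diagonal entries are arbitrary in $S_2^*$, so these multipliers form
a space of dimension $12$. They satisfy $XB_k=B_kX$ for $k=1,2$. The condition
$XI=0$ consists of $12$ linear equations, namely
$$ \sum_{b=1}^3X_{ab}(\ell I_{b\nu})=0,\qquad
a=1,2,3,\quad \nu=1,2,\quad \ell=z,w . $$
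They are linearly dependent, since the symmetry of $X$ gives the identity
$$ \sum_{a,b}X_{ab}(I_{a1}I_{b2})-\sum_{a,b}X_{ab}(I_{a2}I_{b1})=0 . $$
Hence there is a solution $X\neq0$. Finally, $jX$ is either zero or the
transpose of $XI$. So $X$ satisfies (\ref{full}).
\end{proof}

The special point is a limit of general points of $\cal D$, at which the tangent
space to $\cZ$ has smaller dimension. It is therefore a singular point of
$\cZ$. Together with Proposition \ref{two}, this proves:

\begin{theorem}\label{main2}
For every $r\geq2$, the scheme $\cmc$ is smooth if and only if $c\leq2$, and it
then has dimension $4rc$. For every $r\geq4$, the scheme $\creg$ of framed
instanton bundles is smooth if and only if $c\leq2$.
\end{theorem}

\subsection{Solutions of large charge}

Some restriction on $c/r$ is also necessary in Theorem \ref{main1}. The
following family extends to higher rank the sheaves singular along plane curves
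of \cite{JMT}. Put $r_2=\lfloor r/2\rfloor$ if $r\geq3$, and $r_2=0$ if $r=2$.
Put $r_1=r-r_2$, so that $r_1\geq2$.

\begin{proposition}\label{planar}
Let $c\geq r$ and $d=c^2+2rc+r_1r_2+3$. Then $\dim\cmc\geq d$, and $\cmc$ is
reducible if $d\geq4rc$. In particular, for $c\geq(1+\sqrt3/2)r$ it is reducible
and of dimension greater than $4rc$. For $r\geq4$, the same statements hold for
$\creg$.
\end{proposition}

\begin{proof}
Choose any $B_1$, and let $B_2=\lambda B_1+\ell\cdot{\bf 1}$ with
$\lambda\in\cpx$ and $\ell\in S_1$. Choose a subspace $W'\subset W$ of dimension
$r_2$, any $i$ vanishing on $W'$, and any $j$ with values in $W'$. These data
solve (\ref{adhm}) and depend on
$$ (2c^2+3)+r_1r_2+2cr_1+2cr_2=c^2+d $$
parameters. A general datum determines its parameters, since $B_1$ is not
scalar and $W'=\ker i_z\cap\ker i_w$.

When $B_1$ is a general diagonal matrix, the eigenspaces of $B_1(p)$ have
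dimension at most $2$, with equality for finitely many $p$. As $r_1\geq2$, a
general $i$ then gives a $\cpx$-stable solution. If $r\geq4$, then $r_2\geq2$,
and a general $j$ makes it $\cpx$-regular. We obtain a family of dimension $d$
in the moduli space.

Suppose that $d\geq4rc$ and that the moduli space is irreducible. By
Proposition \ref{diag} its dimension is $4rc$, so the family is dense. Then
$B_1$, $B_2$, $z\cdot{\bf 1}$ and $w\cdot{\bf 1}$ are linearly dependent at
every point. This is false at a general point of $\cal D$.

Finally, $c\geq(1+\sqrt3/2)r$ gives $c^2-2rc+r^2/4\geq0$, while
$r_1r_2+3>r^2/4$. So $d>4rc$.
\end{proof}

\begin{remark}\rm
We expect that, for $c\geq r$, the space $\cmc$ is irreducible exactly when
$d<4rc$. By Proposition \ref{dual}, the inequalities $\psi(\rho)<r\rho$ would be
enough, and we have proved them only for $c<r$.
\end{remark}

\section{Sheaves on a plane}\label{s3}

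Let $x,y,z,w$ be coordinates on $\p^3$ and let $\ell_\infty=\{z=w=0\}$. By
\cite{FJ}, the points of $\cmc$ correspond to the torsion-free sheaves $E$ of
rank $r$ and second Chern class $c$, with a trivialization on $\ell_\infty$,
such that
\begin{equation}\label{adm}
H^1(E(-2))=H^2(E(-2))=0 .
\end{equation}
A point $p\in\p^1$ determines a plane $\wp$ containing $\ell_\infty$. We may
take $p=[1:0]$, so that $\wp=\{w=0\}$. The space $\nak$ of stable solutions of
the ordinary ADHM equation parameterizes the framed torsion-free sheaves on
$\wp$ \cite[Theorem 2.1]{N}. Restricting the monad of $E$ shows that the
evaluation map $\varepsilon_p:\cmc\to\nak$ sends $E$ to $E|_\wp$.

We use the following result of \cite{ADHM,D}. Fix a twistor fibration
$\p^3\to S^4$ having $\ell_\infty$ as a fibre, and call its fibres {\em real
lines}. Then every framed locally-free sheaf on $\wp$ is the restriction of a
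framed locally-free sheaf on $\p^3$ which satisfies (\ref{adm}) and is trivial
on all real lines.

\subsection{Extending sheaves of finite length}

Let $\varpi:\p^3\setminus\ell_\infty\to\p^1$ be the projection given by $[z:w]$.
For a point $q$, we write $Q(q)$ for the fibre of a sheaf $Q$ at $q$.

\begin{proposition}\label{curve}
Let $E'$ be a locally-free sheaf on $\p^3$ which is trivial on the real lines,
and let $T$ be a sheaf of finite length on $\wp\setminus\ell_\infty$. There is
a coherent sheaf $Q$ on $\p^3$, whose support misses $\ell_\infty$ and is finite
over $\p^1$, such that:
\begin{enumerate}
\item $\varpi_*Q$ is a direct sum of copies of $\cO_{\p^1}(1)$, and
$Q|_\wp\simeq T$;
\item $H^1(E'^*\otimes Q(-2))=0$;
\item outside $\wp$, the fibres of $Q$ have dimension at most $2$, and all but
finitely many have dimension at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
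Suppose first that $T$ is supported at one point, and let $L$ be the real line
through it. This line misses $\ell_\infty$. After adding linear forms in $z,w$
to $x$ and $y$, we have $L=\{x=y=0\}$. Then $T$ is a vector space $U$ with
commuting nilpotent operators $A=x/z$ and $C=y/z$.

Two commuting elements $R_1,R_2\in{\rm End}(U)\otimes S_1$ define a sheaf
$Q(R_1,R_2)$, with direct image $U\otimes\cO_{\p^1}(1)$, on which $x$ and $y$
act by $R_1$ and $R_2$. These sheaves form a flat family, and
$Q(0,0)=U\otimes\cO_L(1)$. As $E'|_L$ is trivial, (2) holds for $Q(0,0)$. By
semicontinuity it holds for all sufficiently small $R_1,R_2$.

In a suitable basis $A$ and $C$ are strictly upper triangular. Conjugating by a
diagonal matrix makes both as small as we wish and does not change $T$. Choose
a small $D$ commuting with $A$ as in Proposition \ref{central} of Appendix
\ref{apB}, and set
$$ Q=Q(zA,\ zC+wD). $$
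Then (1) and (2) hold, and $Q$ is supported in the plane $x=0$. Its fibre at
$[0:y_0:0:1]$ is the cokernel of $D-y_0$ on $U$. Its fibre at $[0:y_0:1:s]$ is
the cokernel of $C+sD-y_0$ on $U/AU$. So (3) follows from Proposition
\ref{central}.

In general, apply this construction at each point of the support of $T$ and
take the direct sum. Distinct points of $\wp\setminus\ell_\infty$ lie on
distinct real lines, which are disjoint. The summands are supported in
arbitrarily small neighbourhoods of these lines, so their supports can be taken
disjoint, and (3) is preserved.
\end{proof}

\subsection{Surjectivity of the evaluation map}

\begin{theorem}\label{main3}
The map $\varepsilon_p:\cmc\to\nak$ is surjective for all $r\geq2$, $c\geq1$ and
$p\in\p^1$.
\end{theorem}

\begin{proof}
Let $F$ be a framed torsion-free sheaf on $\wp$, and consider the sequence
$$ 0\to F\to F^{**}\stackrel{\sigma_0}{\longrightarrow}T\to0 . $$
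Here $F^{**}$ is locally-free and $T$ has finite length, with support away from
$\ell_\infty$. Extend $F^{**}$ to a framed bundle $E'$ as recalled above, and
choose $Q$ as in Proposition \ref{curve}.

The direct image ${\cal G}=\varpi_*(E'^*\otimes Q)$ is a vector bundle on $\p^1$
with $H^1({\cal G}(-2))=0$. Hence, for each $p'\neq p$, the evaluation map
$$ \Hom(E',Q)=H^0({\cal G})\to{\cal G}(p)\oplus{\cal G}(p') $$
is surjective. Since ${\cal G}(p)=\Hom(F^{**},T)$, the maps $\sigma:E'\to Q$
extending $\sigma_0$ form a non-empty affine space $\Sigma$. Moreover, for each
point $q\notin\wp$, the evaluation map $\Sigma\to\Hom(E'(q),Q(q))$ is
surjective.

The maps $\sigma$ which are not onto at $q$ thus have codimension
$r-\dim Q(q)+1$ in $\Sigma$, for $q\notin\wp$ in the support of $Q$. This
codimension is $r\geq2$ along a curve of points $q$, and is $r-1\geq1$ at
finitely many others. At the points of $\wp$, every $\sigma$ is onto because
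$\sigma_0$ is. So a general $\sigma\in\Sigma$ is surjective.

Its kernel $E$ is torsion-free and agrees with $E'$ near $\ell_\infty$, so it
inherits the framing. All the cohomology of $Q(-2)$ vanishes, so $E$ satisfies
(\ref{adm}). Finally, $w$ is not a zero divisor on $Q$, whence
$E|_\wp=\ker\sigma_0=F$. Thus $E$ is a point of $\cmc$ which $\varepsilon_p$
maps to $F$.
\end{proof}

\appendix

\section{Pencils of matrices}\label{apA}

Here we prove inequality (\ref{key}). We use the following consequence of
Kronecker's classification \cite[Chapter XII]{Ga}. The pencils $(\xi_z,\xi_w)$
in $\Hom(P_0,P_1)^2$ fall into finitely many constructible {\em types}, each
obtained by fixing the minimal indices and the sizes of the Jordan blocks at
each eigenvalue, but not the eigenvalues themselves. A type with $n$ distinct
eigenvalues is the union of an $n$-parameter family of orbits of
$GL(P_0)\times GL(P_1)$, all of the same codimension $o$. Its codimension
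$\gamma$ therefore satisfies $\gamma\geq o-n$.

\begin{proposition}\label{pencil}
Let $\xi,\eta$ satisfy (\ref{module}), and let $\epsilon$ be the dimension of
the cokernel of the map
$(f,f')\mapsto(\eta_zf-f'\xi_z,\ \eta_wf-f'\xi_w)$. Then
$$ 2\epsilon-\gamma\leq(2u-\rho)(2v-\rho)+n . $$
If $\xi$ is a regular pencil with $u=\rho$ distinct eigenvalues, then
$\epsilon\leq\rho$.
\end{proposition}

\begin{proof}
By duality, $\epsilon$ is the dimension of the space $Y$ of pairs
$\zeta_1,\zeta_2\in\Hom(P_2,P_0)$ such that
$$ \xi_z\zeta_1+\xi_w\zeta_2=0,\qquad \zeta_1\eta_z+\zeta_2\eta_w=0 . $$
None of the numbers in the statement depends on the basis $z,w$ of $S_1$, so we
take $z$ general. Put
$$ s=2u-\rho,\qquad t=2v-\rho,\qquad \alpha=\dim\ker\xi_z,\qquad
\beta=\dim\coker\eta_z . $$
The kernel $K$ of $(\xi_z,\xi_w):P_0\oplus P_0\to P_1$ has dimension $s$ and
contains $\ker\xi_z\oplus\ker\xi_w$. As $z$ is general, $2\alpha\leq s$. The
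same argument for the transpose of $\eta$ gives $2\beta\leq t$.

The elements of $Y$ with $\zeta_2=0$ are the maps
$\zeta_1:\coker\eta_z\to\ker\xi_z$, which form a space of dimension
$\alpha\beta$. For any element of $Y$, the map $\zeta_2$ takes values in the
second projection of $K$, which has dimension $s-\alpha$. Likewise, its
transpose takes values in a fixed space of dimension $t-\beta$. So
$\epsilon\leq(s-\alpha)(t-\beta)+\alpha\beta$, and consequently
\begin{equation}\label{a1}
\epsilon+\alpha\beta\leq st-\alpha t-\beta s+3\alpha\beta\leq st .
\end{equation}

The conormal space to the orbit of $\xi$ has dimension $o$. It consists of the
pairs $\nu_1,\nu_2\in\Hom(P_1,P_0)$ with
$$ \xi_z\nu_1+\xi_w\nu_2=0,\qquad \nu_1\xi_z+\nu_2\xi_w=0 . $$
The map $(\zeta_1,\zeta_2)\mapsto(\zeta_1\eta_z,\zeta_2\eta_z)$ sends $Y$ into
this space. Indeed, the first equation is immediate, and the second follows
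from
$$ \zeta_1\eta_z\xi_z+\zeta_2\eta_z\xi_w=(\zeta_1\eta_z+\zeta_2\eta_w)\xi_z . $$
An element of the kernel of this map has $\zeta_2\eta_z=\zeta_2\eta_w=0$, and
hence $\zeta_2=0$ by (\ref{module}). So the kernel has dimension at most
$\alpha\beta$, and
\begin{equation}\label{a2}
\epsilon\leq o+\alpha\beta\leq\gamma+n+\alpha\beta .
\end{equation}
Adding (\ref{a1}) and (\ref{a2}) gives the first claim. For a regular pencil
with $\rho$ distinct eigenvalues we have $\alpha=0$ and $o=\rho$, so the second
claim follows from (\ref{a2}).
\end{proof}

\section{Centralizers}\label{apB}

The following statement refines the classical fact that the centralizer of any
matrix contains a cyclic matrix; compare \cite{MT,G}.

\begin{proposition}\label{central}
Let $A$ be a nilpotent operator on $U$, let $\mathfrak z$ be its centralizer,
and let $C\in\mathfrak z$. A general $D\in\mathfrak z$ has the following
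properties.
\begin{enumerate}
\item The eigenspaces of $D$ on $U$ are one-dimensional.
\item For all but finitely many $s$, the eigenvalues of $C+sD$ on $U/AU$ are
distinct.
\item For every $s\neq0$, the eigenvalues of $C+sD$ on $U/AU$ have multiplicity
at most $2$.
\end{enumerate}
In particular, such a $D$ can be chosen arbitrarily small.
\end{proposition}

\begin{proof}
Decompose $U$ into Jordan blocks for $A$, and let
$\mathfrak d\subset\mathfrak z$ consist of the operators acting by a scalar on
each block. These scalars are the eigenvalues on $U/AU$. For
$D_0\in\mathfrak d$ with distinct scalars, the operator $D=A+D_0$ satisfies (1)
and has distinct eigenvalues on $U/AU$. Both conditions are open, and the
second implies (2).

Let $\Omega\subset\mathfrak z$ be the closed cone of operators having an
eigenvalue of multiplicity at least $3$ on $U/AU$. If it is non-empty, it meets
the linear subspace $\mathfrak d$ in codimension $2$. Every component of
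$\Omega$ passes through the origin, so $\Omega$ has codimension at least $2$ in
$\mathfrak z$. The operators $D$ violating (3) are the multiples
$s^{-1}(\omega-C)$ with $\omega\in\Omega$. They form a set of dimension at most
$\dim\Omega+1<\dim\mathfrak z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHM} M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin,
Construction of instantons, Phys. Lett. A {\bf 65} (1978), 185--187.

\bibitem{CTT} I. Coand\u a, A. Tikhomirov, G. Trautmann,
Irreducibility and smoothness of the moduli space of mathematical 5-instantons
over $\p_3$, Internat. J. Math. {\bf 14} (2003), 1--45.

\bibitem{CB} W. Crawley-Boevey,
Geometry of the moment map for representations of quivers,
Compositio Math. {\bf 126} (2001), 257--293.

\bibitem{D} S. Donaldson,
Instantons and geometric invariant theory,
Comm. Math. Phys. {\bf 93} (1984), 453--460.

\bibitem{FJ} I. Frenkel, M. Jardim,
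Complex ADHM equations, sheaves on $\p^3$ and quantum instantons,
arXiv:math/0408027.

\bibitem{Ga} F. Gantmacher,
{\em The theory of matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{G} M. Gerstenhaber,
On dominance and varieties of commuting matrices,
Ann. of Math. {\bf 73} (1961), 324--348.

\bibitem{HL} M. Hauzer, A. Langer,
Moduli spaces of framed perverse instantons on $\p^3$, arXiv:1003.5859.

\bibitem{JMT} M. Jardim, M. Maican, A. Tikhomirov,
Moduli spaces of rank 2 instanton sheaves on the projective space,
Pacific J. Math. {\bf 291} (2017), 399--424.

\bibitem{JV} M. Jardim, M. Verbitsky,
Trihyperk\"ahler reduction and instanton bundles on $\cpx\p^3$,
Compositio Math. {\bf 150} (2014), 1836--1868.

\bibitem{KO} P. Katsylo, G. Ottaviani,
Regularity of the moduli space of instanton bundles $MI_{\p^3}(5)$,
Transform. Groups {\bf 8} (2003), 147--158.

\bibitem{K} A. King,
Moduli of representations of finite dimensional algebras,
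Quart. J. Math. Oxford {\bf 45} (1994), 515--530.

\bibitem{MT} T. Motzkin, O. Taussky,
Pairs of matrices with property L. II,
Trans. Amer. Math. Soc. {\bf 80} (1955), 387--401.

\bibitem{N} H. Nakajima,
{\em Lectures on Hilbert schemes of points on surfaces},
Amer. Math. Soc., Providence, 1999.

\end{thebibliography}

\end{document}
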